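\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}

\title{How Perfect Can a Fermi Gas with Memoryless Collisions Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly interacting Fermi gases flow with a shear viscosity $\eta$ of order $\hbar n$, where $n$ is the density. The uncertainty principle suggests that this is a minimum, but the usual argument relies on a mean free path and fixes no constant. We prove that a minimum exists whenever the collisions are described by a quantum Markov (Lindblad) term obeying detailed balance. The collisions may be arbitrarily fast and may involve any number of atoms. If the atoms move freely between collisions, the static viscosity satisfies $\eta\geq\hbar P/(2k_BT)\geq\hbar n/2$, where $P$ is the pressure. In a large harmonically trapped cloud, the ratio of the viscosity to the entropy density is at least $(\hbar/8k_B)(1+\mu/TS)$, where $\mu$ is the chemical potential and $S$ is the entropy per particle. This exceeds the minimum conjectured from string theory whenever $S<2\pi k_B$. An explicit collision model attains the bound. Recent measurements on the degenerate unitary gas lie above the bound by a factor of three or less. The result constrains kinetic descriptions, and is not a theorem about the isolated unitary gas.
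\end{abstract}

\end{frontmatter}

\section{Introduction}

A two-component Fermi gas at a Feshbach resonance has no interaction length scale, and exhibits elliptic flow when it is released from a trap~\cite{OHara}. Its shear viscosity is conveniently written as $\eta=\alpha\,\hbar n$. Requiring that the mean free path exceed the de Broglie wavelength suggests that $\alpha$ cannot be much smaller than unity~\cite{DG}. In a similar spirit, Kovtun, Son and Starinets conjectured that~\cite{KSS}
\begin{equation}
\frac{\eta}{s}\geq\frac{1}{4\pi}\frac{\hbar}{k_B},
\label{eq:kss}
\end{equation}
where $s$ is the entropy density. A large entropy of mixing can defeat this inequality~\cite{Cohen}, but has no bearing on a bound for $\alpha$.

Thomas~\cite{Thomas} combined the measured entropy per particle $S$ with an estimate of the trap average $\langle\alpha\rangle$, obtained from the expansion of rotating clouds. He found that the ratio $\hbar\langle\alpha\rangle/S$ is close to the right side of Eq.~\ref{eq:kss}. The smallest viscosities could not be distinguished from zero, which left open how perfect the gas can be. A later analysis of expansion data gave a minimum $\eta/s=(0.50\pm0.10)\,\hbar/k_B$~\cite{Bluhm}, similar to a self-consistent calculation~\cite{Enss}. The viscosity has since been measured in a uniform gas~\cite{Li}.

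Lower bounds on the static viscosity have been difficult to prove~\cite{Delacretaz}. Hydrodynamic fluctuations give the estimate $\eta/s\gtrsim0.2\,\hbar/k_B$ for the unitary gas~\cite{Chafin}. This is a one-loop result that depends on a cutoff, as does the minimum found in simulations~\cite{Harhoff}. Bounds from uncertainty relations assume that short times dominate the Green-Kubo integral~\cite{Nussinov}. Optimal bounds from spectral moments require a nonnegative stress correlation with finite moments, and the moments diverge for zero-range interactions~\cite{Koh}. There are rigorous bounds of order $\hbar/k_BT$ on thermalization times~\cite{Abiuso,Qi}, but these do not give a lower bound on the viscosity.

The closest precedent for the present work concerns a single Brownian particle of mass $m$. In the master equation studied by Vacchini, positivity of the density matrix leads to a factor $1+(\hbar\lambda/4k_BT)^2$ in Einstein's diffusion coefficient, where $\lambda$ is the friction rate~\cite{Vacchini,VH}. In that model, the diffusion coefficient therefore cannot fall below $\hbar/2m$.

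We show that such a minimum is a property of every many-body Lindblad collision term that obeys detailed balance. For atoms that move freely between collisions, we obtain
\begin{equation}
\eta\geq\frac{\hbar P}{2k_BT}\geq\frac{\hbar n}{2}
\label{eq:main}
\end{equation}
in a uniform gas. In a large harmonically trapped cloud with energy $E$ per particle, we obtain
\begin{equation}
\langle\alpha\rangle\geq\frac{E}{6k_BT},\qquad
\frac{\hbar\langle\alpha\rangle}{S}\geq\frac{1}{8}\frac{\hbar}{k_B}\left(1+\frac{\mu}{TS}\right).
\label{eq:maintrap}
\end{equation}
The right sides contain only thermodynamic quantities. The derivation involves no expansion in the collision rate, no cutoff, and no assumption about the sign of a correlation function. To our knowledge, no previous bound on the static viscosity has all of these properties.

We first derive a general bound on damping rates, and apply it to a shear wave and to the scissors mode. Next we construct a collision term that attains the bound. Finally, we compare with the measurements and with Eq.~\ref{eq:kss}, and state what must be assumed to make that comparison.

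\section{Bounding the Damping Rate}

Let $H$ be the Hamiltonian that acts between collisions. In this section it is arbitrary, and may include interactions. It has levels $E_a$, and its thermal state $\rho$ has populations $p_a$. All operators considered conserve the atom number. We define
\begin{equation}
\hat\nu X=\frac{[H,X]}{\hbar},\qquad \tau=\frac{\hbar}{2k_BT}.
\end{equation}
A function $f(\hat\nu)$ multiplies the matrix element $X_{ab}$ by $f((E_a-E_b)/\hbar)$.

We make two physical assumptions. The first is that the collisions have no memory, so that observables evolve according to a Lindblad equation~\cite{Lindblad},
\begin{equation}
\frac{dX}{dt}=(i\hat\nu-\Gamma)X,\qquad
\Gamma X=K^\dagger X+XK-\sum_jL_j^\dagger XL_j,
\label{eq:lindblad}
\end{equation}
with $K+K^\dagger=\sum_jL_j^\dagger L_j$. The operators $L_j$ act on the full many-body Hilbert space.

The second assumption is detailed balance. This means that $\Gamma$ is self-adjoint in the thermal inner product
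\begin{equation}
(X,Y)=\Tr\left(\rho^{1/2}X^\dagger\rho^{1/2}Y\right)=\sum_{ab}\sqrt{p_ap_b}\,X_{ab}^*Y_{ab}.
\label{eq:inner}
\end{equation}
This is the Kubo-Martin-Schwinger form of detailed balance~\cite{Fagnola,Scandi}, the quantum counterpart of the symmetry of the linearized Boltzmann collision integral. It does not require $\Gamma$ to commute with $\hat\nu$.

To avoid questions of domain, we take $\Gamma$ to be bounded in the norm $\|X\|=(X,X)^{1/2}$. The size of $\Gamma$ will not appear in any result. It then suffices to check inequalities between bounded forms on operators with finitely many nonzero matrix elements.

Since $\sqrt{p_b/p_a}=e^{\tau(E_a-E_b)/\hbar}$, ordinary thermal averages are given by
\begin{equation}
\Tr(\rho X^\dagger Y)=(e^{\tau\hat\nu}X,Y),\qquad
\Tr(\rho YX^\dagger)=(e^{-\tau\hat\nu}X,Y).
\label{eq:traces}
\end{equation}
Multiplying out Eq.~\ref{eq:lindblad} gives Lindblad's identity,
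\begin{equation}
Z^\dagger\,\Gamma Z+(\Gamma Z)^\dagger Z-\Gamma(Z^\dagger Z)=\sum_j[Z,L_j]^\dagger[Z,L_j]\geq0 .
\end{equation}
We take its thermal average. The third term drops out, because $\Tr(\rho\,\Gamma X)=(1,\Gamma X)=(\Gamma1,X)=0$ for any $X$. With Eq.~\ref{eq:traces}, we are left with
\begin{equation}
\re\,(e^{\tau\hat\nu}Z,\Gamma Z)\geq0 .
\label{eq:positive}
\end{equation}
This property is known in the structure theory of quantum Markov semigroups~\cite{Vernooij}. It implies $\Gamma\geq0$. Indeed, let $Z$ be an eigenvector, with eigenvalue $g$, of $\Gamma$ compressed to the matrices supported on a finite set of levels. Then Eq.~\ref{eq:positive} reads $g\,(e^{\tau\hat\nu}Z,Z)\geq0$. In the classical limit $\tau=0$, positivity of $\Gamma$ is all that Eq.~\ref{eq:positive} contains. We now show that for $\tau>0$ it also limits transport.

Choose any real frequency $\Omega$, and let $\hat w=\hat\nu-\Omega$ and $r=e^{\tau\hat w}$. Given $X$, define $Z$ by $X=(1+ir)Z$. Then $(r+i)Z=FX$, where
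\begin{equation}
F=\frac{r+i}{1+ir}=\sech(\tau\hat w)-i\tanh(\tau\hat w)
\end{equation}
is unitary. We expand
\begin{equation}
(FX,\Gamma X)=(rZ,\Gamma Z)+(Z,\Gamma rZ)+i\,(rZ,\Gamma rZ)-i\,(Z,\Gamma Z).
\end{equation}
By detailed balance, the last two terms are imaginary and the first two are complex conjugates. Since $r$ is a positive multiple of $e^{\tau\hat\nu}$, Eq.~\ref{eq:positive} gives
\begin{equation}
\re\,(FX,\Gamma X)=2\re\,(rZ,\Gamma Z)\geq0 .
\label{eq:key}
\end{equation}
By continuity, $\re\,(FX,\Gamma X)\geq0$ for all $X$.

Now let $Y$ be a mode of the gas, with $\|Y\|=1$. Its relaxation function $(Y,Y(t))$ is the signal that follows a small disturbance $\delta\rho\propto\rho^{1/2}Y^\dagger\rho^{1/2}$. Without collisions, the signal is $\int dW(\nu)\,e^{i\nu t}$. The probability distribution $W$, which we call the collisionless spectrum, depends only on $H$, $\rho$ and $Y$. With collisions, we define the damping rate $\gamma$ from the Laplace transform of the signal,
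\begin{equation}
c=\int_0^\infty dt\,e^{-(\epsilon+i\Omega)t}\,(Y,Y(t)),\qquad |c|=\frac{1}{\epsilon+\gamma},
\label{eq:gamma}
\end{equation}
with $\epsilon>0$. We have $\gamma\geq0$, because $\Gamma\geq0$ implies $\|Y(t)\|\leq1$. For a signal $e^{i\Omega t-\gamma t}$, Eq.~\ref{eq:gamma} returns the usual damping rate for every $\epsilon$. We do not assume that the signal has this form.

By Eq.~\ref{eq:lindblad}, $c=(Y,X)$, where $X$ solves
\begin{equation}
(\epsilon-i\hat w+\Gamma)X=Y .
\label{eq:resolvent}
\end{equation}
We take the inner product of Eq.~\ref{eq:resolvent} with $FX$ and keep the real part. By Eq.~\ref{eq:key}, the collision term is nonnegative and can be dropped, so that
\begin{equation}
(X,hX)\leq\re\,(FX,Y),\qquad h=\epsilon\sech(\tau\hat w)+\hat w\tanh(\tau\hat w).
\label{eq:h}
\end{equation}
The operator $h$ is bounded below by a positive constant and commutes with $F$. By the Cauchy-Schwarz inequality, $\re\,(FX,Y)\leq\|h^{1/2}X\|\,\|h^{-1/2}Y\|$, and hence $\|h^{1/2}X\|\leq\|h^{-1/2}Y\|$. A second application gives $|c|\leq\|h^{-1/2}Y\|\,\|h^{1/2}X\|\leq\|h^{-1/2}Y\|^2$, i.e.,
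\begin{equation}
\frac{1}{\epsilon+\gamma}\leq\int\frac{dW(\nu)}{\epsilon\sech(\tau w)+w\tanh(\tau w)},\qquad w=\nu-\Omega .
\label{eq:exact}
\end{equation}
This inequality is exact, for any number of atoms and any temperature $T>0$. Its right side is independent of the collisions.

To put it in a more useful form, we note that Eq.~\ref{eq:exact} implies
\begin{equation}
\frac{\gamma}{\epsilon}\geq\frac{\gamma}{\epsilon+\gamma}\geq\int dW\,\frac{h-\epsilon}{h}.
\end{equation}
Comparison of the power series shows that $y\sinh y\geq2(\cosh y-1)$, which gives $h-\epsilon\geq(1-\epsilon\tau/2)\,w\tanh(\tau w)$. For $\epsilon\tau<2$ the integrand is therefore nonnegative, and we may keep only a window $|w|\leq\Delta$, with $\tau\Delta\leq1$. In this window, $h\leq\epsilon+\tau\Delta^2$ and $w\tanh(\tau w)\geq\tau w^2(1-\tau^2\Delta^2/3)$. Thus
\begin{equation}
\gamma\geq\tau\sigma^2\;\frac{(1-\epsilon\tau/2)(1-\tau^2\Delta^2/3)}{1+\tau\Delta^2/\epsilon},\qquad
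\sigma^2=\int_{|w|\leq\Delta}dW\,w^2 .
\label{eq:damping}
\end{equation}

For a macroscopic mode, $\tau\Delta\ll1$. The fraction in Eq.~\ref{eq:damping} then tends to unity for $\tau\Delta^2\ll\epsilon\ll1/\tau$, and we obtain $\gamma\geq\tau\sigma^2$. Classically, collisions at a rate $\lambda$ narrow a spectrum of width $\sigma$ into a line of width $\sigma^2/\lambda$, which can be made arbitrarily sharp. Eq.~\ref{eq:damping} shows that quantum collisions without memory cannot narrow the line beyond $\hbar\sigma^2/(2k_BT)$.

\section{Bounding the Shear Viscosity}

In a uniform gas, we take $Y\propto\sum_jp_{jx}\sin(qy_j)$, which is a shear wave, and set $\Omega=0$. The viscosity is defined by $\gamma=\eta q^2/(mn)$. The limits are taken in the Kubo order: first infinite volume, then $q\to0$, and finally $\epsilon\to0$. If a limit does not exist, the lower limit is understood. In Eq.~\ref{eq:damping}, we let $q\to0$, then $\Delta\to0$, and then $\epsilon\to0$. The result is
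\begin{equation}
\eta\geq\frac{\hbar\,G}{2k_BT},\qquad G=\lim_{\Delta\to0}\,\lim_{q\to0}\frac{mn\,\sigma^2}{q^2}.
\label{eq:general}
\end{equation}
This holds for any $H$. When $H$ conserves momentum, $i\hat\nu Y$ is proportional to $q$ times the shear stress. Then $G$ is the zero-frequency (Drude) weight of the stress, i.e., the part of the shear modulus that would not relax without collisions. For an $H$ that relaxes all of the stress by itself, $G=0$ and the bound is empty.

For atoms that move freely between collisions, $Y$ transfers a momentum $\pm\hbar q$ to one atom, so that $\nu=\pm q\,p_y/m$. As $q\to0$, the weight of this transition is proportional to $p_x^2f(1-f)=-k_BT\,p_x^2f'$. Here $f$ is the Fermi distribution and $f'$ is its derivative with respect to the energy. Integrating by parts in $p_x$, we find
\begin{equation}
G=\frac{n}{m}\,\frac{\int d^3p\,p_x^2p_y^2f'}{\int d^3p\,p_x^2f'}
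=\frac{n}{m}\,\frac{\int d^3p\,p_y^2f}{\int d^3p\,f}=P .
\end{equation}
For fermions, $P\geq nk_BT$, since $-\ln(1-f)\geq f$. This proves Eq.~\ref{eq:main}. Scale invariance gives $5P/2=Ts+\mu n$, so that we also have
\begin{equation}
\frac{\eta}{s}\geq\frac{1}{5}\frac{\hbar}{k_B}\left(1+\frac{\mu n}{Ts}\right).
\label{eq:uniformratio}
\end{equation}

For a trapped gas, we use the scissors mode~\cite{Scissors}, which is the motion excited before release in Ref.~\cite{Thomas}. Let $H$ describe $N$ independent atoms in a harmonic trap with $\omega_x>\omega_z$. We consider a large cloud at fixed $T/T_F$, so that the trap quanta are small compared to $k_BT$. The total energies $E_x$ and $E_z$ of the motion along $x$ and $z$ are then both equal to $\int d^3x\,P=NE/3$.

The operator $Q=\sum_jx_jz_j$ has four frequency components, at $\pm\nu_+$ and $\pm\nu_-$, where $\nu_\pm=\omega_x\pm\omega_z$. Up to a common factor, they are $B_+=\sum_ja_{jx}a_{jz}$, $B_-=\sum_ja_{jx}a_{jz}^\dagger$ and their adjoints, where $a$ denotes an oscillator lowering operator. By Eq.~\ref{eq:traces},
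\begin{equation}
2\sinh(\tau\nu_\pm)\,\|B_\pm\|^2=\Tr\left(\rho\,[B_\pm,B_\pm^\dagger]\right)
=\frac{E_z}{\hbar\omega_z}\pm\frac{E_x}{\hbar\omega_x}=\frac{NE\,\nu_\pm}{3\hbar\omega_x\omega_z}.
\end{equation}
As $\tau\nu_\pm\ll1$, the four components have equal weights.

The hydrodynamic scissors mode has the frequency $\Omega=(\omega_x^2+\omega_z^2)^{1/2}$. It is described by $Y\propto(\hat\nu+\Omega)Q$, which combines the tilt $Q$ with the irrotational flow $i\hat\nu Q=\sum_j(x_jp_{jz}+z_jp_{jx})/m$. We have $\nu_\pm^2-\Omega^2=\pm2\omega_x\omega_z$ and $\|(\hat\nu+\Omega)Q\|^2=2\Omega^2\|Q\|^2$. It follows that the collisionless spectrum of $Y$ has the mean $\Omega$ and the variance
\begin{equation}
\sigma^2=\frac{\|(\hat\nu^2-\Omega^2)Q\|^2}{2\Omega^2\|Q\|^2}=\frac{2\omega_x^2\omega_z^2}{\omega_x^2+\omega_z^2}.
\label{eq:variance}
\end{equation}
The window $\Delta=2\nu_+$ contains all four lines. With $\epsilon=\Delta$, for example, Eq.~\ref{eq:damping} gives $\gamma\geq\tau\sigma^2$, up to a relative correction of order $\hbar\omega_x/k_BT$. If the observed frequency is shifted from $\Omega$, we use it in Eq.~\ref{eq:gamma} instead, which can only increase $\sigma^2$.

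The damping rate is converted to a trap-averaged viscosity in the standard way. The velocity field ${\bf v}=b\,(z,0,x)\cos\Omega t$ dissipates an average power $2b^2\int d^3x\,\eta=2b^2\hbar N\langle\alpha\rangle$. Its energy is $Nmb^2\langle x^2+z^2\rangle/2=b^2NE/(3\sigma^2)$, where we have used $m\omega_x^2\langle x^2\rangle=m\omega_z^2\langle z^2\rangle=E/3$. The amplitude decays at half the ratio of these two quantities,
\begin{equation}
\gamma=\frac{3\hbar\langle\alpha\rangle}{E}\,\sigma^2 .
\label{eq:alpha}
\end{equation}
The edge of a cloud is not hydrodynamic, so we regard Eq.~\ref{eq:alpha} as the operational definition of $\langle\alpha\rangle$. The bound on $\gamma$ applies to the whole cloud, including the edge, and gives $\langle\alpha\rangle\geq E/(6k_BT)$. The grand potential per particle is $E-TS-\mu=-E/3$, so that $4E/3=TS+\mu$. This proves Eq.~\ref{eq:maintrap}.

\section{Attaining the Bound}

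A known construction associates a collision term obeying detailed balance with any Hermitian operator $V$~\cite{Park,Ding}. It has a single operator $L$, and is given by
\begin{equation}
L=e^{-\tau\hat\nu/2}\,V,\qquad K=(1+e^{\tau\hat\nu})^{-1}\,(L^\dagger L) .
\label{eq:construction}
\end{equation}
To verify detailed balance, let $\tilde X=\rho^{1/4}X\rho^{1/4}$, so that $(X,Y)=\Tr(\tilde X^\dagger\tilde Y)$. Then $\Gamma$ acts as $\tilde X\to k\tilde X+\tilde Xk-V\tilde XV$, where $k=[2\cosh(\tau\hat\nu/2)]^{-1}(L^\dagger L)$ is Hermitian. This map is self-adjoint. For example, any pair potential $V$ yields a collision term that conserves the momentum of a uniform gas.

We choose $V$ so as to relax the shear stress of the mode. For both modes of the previous section, $\hat wY$ equals $\sigma J$ up to a phase, where $J$ is Hermitian, $\|J\|=1$ and $(J,Y)=0$. For the scissors mode, $J\propto\sum_jp_{jx}p_{jz}$. For the shear wave, $J$ is the corresponding Fourier component of the stress. We define $V$ by
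\begin{equation}
\sinh(\tau\hat\nu)\,V=i\sqrt{\lambda/2}\;J,
\label{eq:V}
\end{equation}
where $\lambda$ is a rate. This has a Hermitian solution, since no frequency of $J$ vanishes in the trap, while $J\propto\hat\nu Y$ in the uniform gas.

We solve this model in the limit $N\to\infty$. The commutator of two normalized one-body fluctuations is an average over $N$ atoms, and fluctuates by an amount of order $N^{-1/2}$. In this limit it can be replaced by its thermal average, so that the fluctuations behave as oscillator variables. For such a variable $X$, Eqs.~\ref{eq:traces} and~\ref{eq:V} give $[V,X]=-i\sqrt{2\lambda}\,(J,X)$. We write $\Gamma X=L^\dagger[L,X]+[X,K]$ and insert Eq.~\ref{eq:construction}. Labeling the frequency components by a subscript, we find
\begin{equation}
\Gamma X_{\nu'}=\sum_\nu\frac{\sinh(\tau\nu)\,V_\nu\,[V,X_{\nu'}]}{\cosh[\tau(\nu-\nu')/2]}
=\lambda\sum_\nu\frac{J_\nu\,(J,X_{\nu'})}{\cosh[\tau(\nu-\nu')/2]} .
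\label{eq:model}
\end{equation}

All frequencies here are at most of order $\Delta\ll1/\tau$. To lowest order, $\Gamma$ relaxes $J$ at the rate $\lambda$ and leaves $Y$ alone, as in a relaxation time model. The next term follows from $\sech[\tau(\nu-\nu')/2]\simeq1-\tau^2(\nu-\nu')^2/8$. With $(J,Y)=0$ and $|(J,\hat\nu Y)|=\sigma$, it gives $(Y,\Gamma Y)=\lambda\tau^2\sigma^2/4$. Eliminating $J$ from Eq.~\ref{eq:resolvent} contributes a further $\sigma^2/(\lambda+\epsilon)$ to $\gamma$. At fixed $\lambda\tau$, the remaining terms are smaller by a factor of order $\tau\Delta$ or $\tau\Delta^2/\epsilon$. In the limits taken in the previous section, we therefore obtain
\begin{equation}
\gamma=\sigma^2\left(\frac{1}{\lambda}+\frac{\lambda\tau^2}{4}\right).
\label{eq:saturation}
\end{equation}
The first term is the usual kinetic contribution, which falls as the collisions become faster. The second is a quantum transfer of momentum by the collisions themselves, the analog of the correction to Brownian motion in Ref.~\cite{Vacchini}.

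At $\lambda=4k_BT/\hbar$, Eq.~\ref{eq:saturation} gives $\gamma=\tau\sigma^2$. Hence the constant in the damping bound cannot be increased under our assumptions. This collision term acts collectively and is adapted to the mode. We have not shown that a short-range collision law also reaches the minimum.

\section{Comparing with the Measurements}

Two assumptions are needed to apply these bounds to the unitary gas. First, its stress must relax according to an equation of the form of Eq.~\ref{eq:lindblad}, with detailed balance. We have not derived this from the microscopic Hamiltonian, and it is not a controlled approximation when the collision rate is comparable to $k_BT/\hbar$. For Brownian motion, it has been argued that the quantum correction is an artifact of neglecting the duration of a collision~\cite{Kamleitner}.

Second, the shear modulus that the collisions relax must equal the measured pressure, $G=P$. In the trap, the corresponding assumption is that Eq.~\ref{eq:variance} continues to hold. The viscosity sum rule supports $G=P$, once the high-frequency tail is subtracted~\cite{Enss,Taylor}, and the relaxation model used to analyze the data in Ref.~\cite{Li} adopts the same value. A viscosity below the bound would show that at least one of the two assumptions fails.

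In a uniform gas, Eq.~\ref{eq:main} requires the transport time $\eta/P$ to be at least $\hbar/(2k_BT)$. The measured time is close to $\pi\hbar/(k_BT_F)$ for $0.25\leq T/T_F\leq0.45$, where $T_F$ is the local Fermi temperature~\cite{Li}. It exceeds the bound by a factor that falls from about 3 to about 1.5 as the gas is cooled through this range.

At the superfluid transition, $T\simeq0.167\,T_F$, $s\simeq0.73\,nk_B$ and $\mu\simeq0.42\,k_BT_F$~\cite{Ku}, so that $P\simeq1.3\,nk_BT$. The bounds become
\begin{equation}
\alpha\gtrsim0.65,\qquad\frac{\eta}{s}\gtrsim0.9\,\frac{\hbar}{k_B}.
\end{equation}
The fit $\alpha=2.77\,(T/T_F)^{3/2}+0.45$ of Ref.~\cite{Li}, extrapolated to the transition, gives $\alpha\simeq0.64$. The expansion analysis of Ref.~\cite{Bluhm} gives $\alpha=0.41\pm0.11$, about two standard errors below the bound. If that value is confirmed, it will exclude every kinetic theory that satisfies the two assumptions, whatever its collision term.

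For the trapped gas, the bound is fixed by the measured curve $E(S)$, since $T=\partial E/\partial S$. The transition point reported in Ref.~\cite{Thomas} is $E\simeq0.8\,E_F$ and $k_BT\simeq0.2\,E_F$, where $E_F$ is the Fermi energy of the trapped ideal gas. For a large cloud, Eq.~\ref{eq:maintrap} then gives $\langle\alpha\rangle\gtrsim2/3$, where the early estimates could not exclude zero.

We can now compare with the conjectured minimum. Wherever $\mu\geq0$, Eq.~\ref{eq:uniformratio} gives $\eta/s\geq0.2\,\hbar/k_B$. This is at least as large as the fluctuation estimate~\cite{Chafin}, although it rests on different assumptions. More generally, $\alpha\geq1/2$ places the ratio strictly above the right side of Eq.~\ref{eq:kss} whenever the entropy per particle is less than $2\pi k_B$, which includes the entire degenerate regime. A degenerate Fermi gas of atoms that move freely between memoryless collisions obeying detailed balance cannot reach the string theory value, however fast the collisions are.

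\end{document}
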